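\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\K{{\mathbb{K}}}
\def\CC{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\E{{\mathcal{E}}}
\def\OO{{\mathcal{O}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Pf}{Pf}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent\textbf{Proof}. }

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{Gorenstein Solomon-Terao algebras and freeness of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

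\begin{document}
\maketitle

\begin{abstract}
Abe, Maeno, Murai and Numata proved that an arrangement $\A$ is free if and only if its Solomon-Terao algebra $ST(\A,\eta)$ is a complete intersection. They conjectured that freeness is also equivalent to the factorization, and to the palindromicity, of the Hilbert series of $ST(\A,\eta)$. We prove both conjectures for tame arrangements, and we disprove both in every dimension $\ell\ge5$, starting with $13$ hyperplanes in $\CC^5$. We also show that ``complete intersection'' can be weakened to ``Gorenstein'' when $\A$ is tame and, in characteristic zero, when $\ell\le6$ or $\pd D(\A)\le2$. For every $\A$, the Gorenstein property has a numerical characterization and is independent of $\eta$.
\end{abstract}

\section{Introduction}

This article studies how much of the Solomon-Terao algebra one has to know in order to recognize a free arrangement. The main theorem of \cite{AMMN} uses the complete intersection property. We consider two weaker kinds of information. The first is Poincar\'e duality, i.e., the Gorenstein property, which is discussed in \S1.1. The second is the Hilbert series alone. It suffices for tame arrangements, but not in general, as we explain in \S1.2.

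\subsection{The Gorenstein property and main results}

We begin with notation. Let $V=\K^\ell$ over an algebraically closed field $\K$, with coordinate ring $S=\K[x_1,\ldots,x_\ell]$. Let $\A$ be an arrangement of $n$ linear hyperplanes $H=\ker\alpha_H$ in $V$, and put $Q=\prod_{H\in\A}\alpha_H$. We write $L(\A)$ for its lattice of flats and $\pi(\A;t)$ for its Poincar\'e polynomial. Put
$$
D^p(\A):=\{\theta\in\wedge^p\Der S\mid\theta(\alpha_H,f_2,\ldots,f_p)\in S\alpha_H\ \mbox{for all }H\in\A,\ f_i\in S\},
$$
graded by the degree of the coefficients, and $D(\A):=D^1(\A)$. The arrangement is \textbf{free} if $D(\A)$ is a free module, and \textbf{tame} if $\pd_SD^p(\A)\le\ell-p$ for all $p$. Free arrangements are tame, and so are all arrangements with $\ell\le3$.

Throughout, $d\ge2$ and $\eta\in U_d(\A)$. This means that $\eta$ is a form of degree $d$ whose restriction to each flat has no critical point outside the origin. In characteristic zero a generic form has this property. The \textbf{Solomon-Terao algebra} is
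$$
ST(\A,\eta):=S/\mathfrak a(\A,\eta),\qquad\mathfrak a(\A,\eta):=\{\theta(\eta)\mid\theta\in D(\A)\}.
$$
It is Artinian by \cite{ST}. We abbreviate
$$
h(x):=\Hilb(ST(\A,\eta);x),\qquad r:=n+\ell(d-2),\qquad[m]:=1+x+\cdots+x^{m-1}.
$$
Our starting points are the following theorem and conjecture.

\begin{theorem}[\cite{AMMN}, Theorem 1.10; see also \cite{ES}]
$\A$ is free if and only if $ST(\A,\eta)$ is a complete intersection. If $\A$ is free with exponents $(d_1,\ldots,d_\ell)$, then $h(x)=\prod_{i=1}^\ell[d_i+d-1]$.
\label{old}
\end{theorem}

\begin{conj}[\cite{AMMN}, Conjecture 3.5]
Each of the following is equivalent to the freeness of $\A$:

(1)\,\, $h(x)=\prod_{i=1}^\ell[m_i]$ for some positive integers $m_i$;

(2)\,\, $h(x)$ is palindromic.
\label{conj}
\end{conj}

Abe \cite{A23} treated related conjectures on Solomon-Terao polynomials for certain arrangements that differ from a free one by a hyperplane. The equality $\deg h=r$, also conjectured in \cite{AMMN}, was proved by Abe \cite{A25} in tame cases, and by Cai, Chen, Zeng and Zhang \cite{CCZZ} for all complex arrangements. The latter paper also answers the part of Question 5.10 in \cite{AMMN} that asks when the Solomon-Terao complex is acyclic. The other part asks which tame arrangements have a Gorenstein Solomon-Terao algebra. Our first result answers it and proves Conjecture \ref{conj} in the tame case, where a single numerical equality turns out to be enough.

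\begin{theorem}[Freeness, Gorenstein property and Hilbert series]
Let $\A$ be tame. Then $h'(1)/h(1)\ge r/2$, and the following are equivalent:
\begin{itemize}
\item[(1)] $\A$ is free.
\item[(2)] $ST(\A,\eta)$ is Gorenstein.
\item[(3)] $h(x)=\prod_{i=1}^\ell[m_i]$ for some positive integers $m_i$.
\item[(4)] $h(x)$ is palindromic.
\item[(5)] $h'(1)/h(1)=r/2$.
\end{itemize}
\label{tame}
\end{theorem}

To state what holds without tameness, put
$$
\rho:=(d-1)^\ell\,\pi\Bigl(\A;\frac1{d-1}\Bigr).
$$
For $d=2$ this is the dimension of the Orlik-Solomon algebra.

\begin{theorem}[Arbitrary arrangements]
Let $\A$ be any arrangement.

(1)\,\, $ST(\A,\eta)$ is Gorenstein if and only if $h(x)$ is palindromic and $h(1)=\rho$. This property depends only on $\A$, and not on $d$ or $\eta$.

(2)\,\, Let $\chr\K=0$, and assume that $\ell\le6$ or $\pd_SD(\A)\le2$. Then $ST(\A,\eta)$ is Gorenstein if and only if $\A$ is free.
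\label{general}
\end{theorem}

The independence in (1) strengthens Theorem 5.15 (1) of \cite{AMMN}, where the Gorenstein property is shown to be open in $\eta$ for tame $\A$ and $d=2$.

\subsection{The Hilbert series of non-tame arrangements}

The hypothesis in Theorem \ref{tame} cannot be removed.

\begin{theorem}[Counterexample]
Let $\chr\K\neq2$ and $\ell\ge5$. Take coordinates $y_1,\ldots,y_4,z,w_1,\ldots,w_{\ell-5}$ and distinct scalars $c_1,\ldots,c_4$. Put $y_5:=y_1$ and $\sigma:=y_1+y_2+y_3+y_4$. Define $\A$ by
$$
Q=\sigma\prod_{i=1}^4y_i(y_i+y_{i+1})\cdot\prod_{j=1}^4(z-c_j\sigma)\cdot\prod_{i=1}^{\ell-5}w_i.
$$
Then $\A$ is not free, but for every $d\ge2$ and every $\eta\in U_d(\A)$,
$$
h(x)=[d]^{\ell-4}\,[d+2]^4.
$$
Hence both parts of Conjecture \ref{conj} are false in dimension $\ell$.
\label{counter}
\end{theorem}

For $\ell=5$ and $d=2$ we obtain $13$ hyperplanes with
$$
h(x)=(1+x)(1+x+x^2+x^3)^4.
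$$
The arrangement $z\prod_{i=1}^4\prod_{j=1}^3(y_i-c_jz)\prod_iw_i=0$ is free with exponents $(1,\ldots,1,3,3,3,3)$, and so it has the same Hilbert series as the one in Theorem \ref{counter}. Thus for $\ell\ge5$ no condition on $h(x)$ alone characterizes freeness.

Our method is to realize $ST(\A,\eta)$ as a fiber of a finite algebra $T$ that does not depend on $\eta$. This algebra is a variant of the quotient by the logarithmic ideal of Cohen, Denham, Falk and Varchenko \cite{CDFV}, and by the Liouville ideals of Walther \cite{W} and Bath \cite{B}. The Cohen-Macaulay property of such rings in the tame case is due to these authors. The passage from a symmetric Hilbert series to the Gorenstein property is modelled on Stanley's theorem on Cohen-Macaulay domains (\cite{St}, Theorem 4.4).

In \S2 we construct $T$ and a trace map on it. Theorems \ref{tame} and \ref{general} are proved in \S3, and Theorem \ref{counter} in \S4, which is independent of the construction of $T$. The two cases that we could not decide are stated in \S5.

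\section{Preliminaries}

We use the following known results.

\begin{theorem}[\cite{ST}, Theorem 1.2 and Proposition 5.3]
The series $\Psi(\A;x,t):=t^\ell\sum_p\Hilb(D^p(\A);x)(\frac{1-x}t-1)^p$ is a polynomial, and $\Psi(\A;1,t)=\pi(\A;t)$.
\label{STformula}
\end{theorem}

\begin{prop}[\cite{OT}, Proposition 4.12]
For any $\theta_1,\ldots,\theta_\ell\in D(\A)$, the determinant $\det(\theta_i(x_j))$ is divisible by $Q$.
\label{div}
\end{prop}

\begin{lemma}[Acyclicity lemma, \cite{PS}]
Let $0\to C_s\to\cdots\to C_0$ be a complex of finitely generated modules over a Noetherian local ring. Suppose that, for all $p>0$, $C_p$ has depth at least $p$ and $H_p(C)$ has finite length. Then $H_p(C)=0$ for all $p>0$.
\label{acyc}
\end{lemma}

The next bound is contained in \cite{CCZZ} when $\K=\CC$. We include a short proof that works over any $\K$.

\begin{lemma}
$ST(\A,\eta)_k=0$ for $k>r$.
\label{top}
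\end{lemma}

\pf
We use induction on $n$. If $n=0$, the algebra is an Artinian complete intersection of $\ell$ forms of degree $d-1$, and the claim is clear. Let $n>0$ and $X=\bigcap_{H\in\A}H$. Since $\partial_v\in D(\A)$ for $v\in X$, the ring $ST(\A,\eta)/(\alpha_H\mid H\in\A)$ is a quotient of the Jacobian ring of $\eta|_X$. The latter vanishes in degrees greater than $(d-2)\dim X$. So for $k>r$ we have $S_k=\mathfrak a(\A,\eta)_k+\sum_H\alpha_HS_{k-1}$. Now $\eta\in U_d(\A\setminus\{H\})$, so $S_{k-1}\subset\mathfrak a(\A\setminus\{H\},\eta)$ by induction. Finally, $\alpha_HD(\A\setminus\{H\})\subset D(\A)$ gives $\alpha_HS_{k-1}\subset\mathfrak a(\A,\eta)$. \owari

Now we define $T$. Let $R:=S[\xi_1,\ldots,\xi_\ell,\lambda_H\ (H\in\A)]$. For $\theta\in D(\A)$ put
$$
F_\theta:=\sum_{i=1}^\ell\theta(x_i)\xi_i+\sum_{H\in\A}\frac{\theta(\alpha_H)}{\alpha_H}\lambda_H,
$$
and let
$$
I:=(F_\theta\mid\theta\in D(\A)),\qquad T:=R/I.
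$$
The ideal $I$ is homogeneous for two gradings. The \textbf{weight} is $0$ on $S$ and $1$ on each $\xi_i$ and $\lambda_H$. The map $\theta\mapsto F_\theta$ identifies $D(\A)$ with the weight one part of $I$. The \textbf{degree} is given by $\deg x_i=1$, $\deg\xi_i=d-1$ and $\deg\lambda_H=d$.

Put $u_i:=\xi_i-\partial_{x_i}\eta$ and $P:=\K[u_1,\ldots,u_\ell,\lambda_H\ (H\in\A)]$, graded by degree. Then $R=P[x_1,\ldots,x_\ell]$ and $F_\theta\equiv\theta(\eta)$ modulo $P_+R$. Hence
\begin{equation}
T/P_+T=ST(\A,\eta).
\label{fiber}
\end{equation}
By Nakayama's lemma, $T$ is a finite $P$-module.

\begin{lemma}
Let $v\in V$, and let $X$ be the smallest flat containing $v$. If $X\neq V$, then the linear forms in $\xi,\lambda$ obtained by evaluating the $F_\theta$ at $v$ span a space of dimension at least $\dim X+1$.
\label{span}
\end{lemma}

\pf
We may assume that $X=\{x_1=\cdots=x_k=0\}$. Let $g:=\prod_{H\not\ni v}\alpha_H$, so that $g(v)\neq0$. The derivations $g\partial_{x_i}$ for $i>k$, and $g\sum_{i\le k}x_i\partial_{x_i}$, lie in $D(\A)$. At $v$, the former give forms with $\xi$-part $g(v)\xi_i$. The latter gives $g(v)\sum_{H\ni v}\lambda_H\neq0$. These forms are independent. \owari

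Let $C$ be the complex with $C_p:=D^p(\A)\otimes_SR$, whose differential is the contraction with
$$
\omega:=\sum_i\xi_i\,dx_i+\sum_H\lambda_H\frac{d\alpha_H}{\alpha_H}.
$$
It is homogeneous if $D^p(\A)_k$ is placed in weight $p$ and degree $k+p(d-1)$, and $H_0(C)=T$. Exterior multiplication by $\theta\in D(\A)$ is a null-homotopy for multiplication by $F_\theta$. Hence every $H_p(C)$ is a finite $T$-module.

\begin{prop}
The ideal $I$ has height $\ell$, and $\mathbb L:=T\otimes_P\Frac(P)$ is a field of degree $\rho$ over $\Frac(P)$.
\label{field}
\end{prop}

\pf
After inverting $Q$, the complex $C$ becomes the Koszul complex on the regular sequence $\xi_i+\sum_H\lambda_H\partial_{x_i}(\alpha_H)/\alpha_H$, $i=1,\ldots,\ell$. So $T[Q^{-1}]\simeq S[Q^{-1}][\lambda]$ is a domain of dimension $\ell+n$, and $H_p(C)$ is killed by a power of $Q$ for $p>0$.

By Lemma \ref{span}, the part of the zero set of $I$ over the open stratum of a flat $X\neq V$ has dimension at most $\dim X+(\ell+n-\dim X-1)$. Thus $\dim T/QT<\ell+n$. It follows that $\dim T=\ell+n=\dim P$ and that $I$ has height $\ell$. It also follows that $\mathbb L\neq0$ and that $Q$ is a unit of $\mathbb L$. So $\mathbb L$ is a localization of the domain $T[Q^{-1}]$. Being finite over $\Frac(P)$, it is a field.

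The modules $H_p(C)$ with $p>0$ have rank zero over $P$. Since $P$ and $\K[\xi,\lambda]$ have the same Hilbert series, the rank of $T$ is
$$
\lim_{x\to1}\frac{\sum_p(-1)^p\Hilb(C_p;x)}{\Hilb(P;x)}
=\lim_{x\to1}\sum_p\Hilb(D^p(\A);x)(-x^{d-1})^p.
$$
The last sum equals $[d-1]^\ell\,\Psi(\A;x,1/[d-1])$. Its limit is $\rho$ by Theorem \ref{STformula}. \owari

The trace map is obtained by the usual comparison with a complete intersection.

\begin{prop}
There is a $P$-linear map $\tau:T\to P$ of degree $-r$ such that the induced map $\bar\tau:ST(\A,\eta)\to\K$ is nonzero on $ST(\A,\eta)_r$. In particular, $\deg h=r$.
\label{trace}
\end{prop}

\pf
For large $N$, choose $\theta_1,\ldots,\theta_\ell\in D(\A)$ of degree $N-d+1$ with $\theta_i(\eta)=x_i^N$. Put $B:=R/(F_{\theta_1},\ldots,F_{\theta_\ell})$. Then $B/P_+B=S/(x_1^N,\ldots,x_\ell^N)$. So $B$ is a complete intersection of dimension $\ell+n$, and it is $P$-free on the monomials in the $x_i$ with all exponents less than $N$. Let $\tau_B:B\to P$ take the coefficient of $(x_1\cdots x_\ell)^{N-1}$. The pairing $\tau_B(fg)$ is perfect modulo $P_+$, and hence perfect.

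The $\theta_i$ are independent over $S$, since otherwise $\dim B>\ell+n$. By Proposition \ref{div}, $\Delta:=\det(\theta_i(x_j))/Q$ is a nonzero polynomial of degree $\ell(N-d+1)-n$. The same proposition and Cramer's rule give $\Delta D(\A)\subset\sum_iS\theta_i$. So multiplication by $\Delta$ defines a map $T\to B$. Also $\Delta\neq0$ in $B$, because $\Delta$ has weight zero. Therefore $\tau(f):=\tau_B(\Delta f)$ is a nonzero map, of degree
$$
\ell(N-d+1)-n-\ell(N-1)=-r.
$$
By (\ref{fiber}) and Lemma \ref{top}, $T$ is generated over $P$ in degrees at most $r$. The map $\tau$ kills the generators of degree less than $r$. So it sends some generator of degree $r$ to a nonzero scalar. \owari

Finally we record the self-duality of Gorenstein resolutions in the form needed below.

\begin{lemma}
Let $(O,\mathfrak n)$ be a regular local ring. Give $\Lambda=O[z_1,\ldots,z_N]$ the grading in which $O$ has weight $0$ and each $z_i$ has weight $1$. Let $E\subset\Lambda_1$ be an $O$-submodule of rank $c$ such that $\Lambda/(E)$ is Gorenstein. Let $\mathbb F$ be the minimal graded free resolution of $\Lambda/(E)$, and let $\beta_{i,p}$ be the number of generators of $\mathbb F_i$ of weight $p$. Then the ideal $(E)$ has height $c$, and:

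(1)\,\, $\beta_{i,p}=\beta_{c-i,c-p}$ for all $i$ and $p$.

(2)\,\, $\beta_{0,p}=0$ for $p\neq0$, and $\beta_{1,p}=0$ for $p\neq1$.

(3)\,\, For $i\ge0$, $\beta_{i+1,1}$ is the $i$-th Betti number of $E$ over $O$.
\label{dual}
\end{lemma}

\pf
Over $\Frac(O)$ the ideal $(E)$ is generated by $c$ independent linear forms, so it has a minimal prime of height $c$. All its minimal primes lie in $\mathfrak n+(z_1,\ldots,z_N)$, and $\Lambda/(E)$ is Cohen-Macaulay. Hence $(E)$ has height $c$ and $\mathbb F$ has length $c$. The dual of $\mathbb F$ is a minimal resolution of $\Ext^c_\Lambda(\Lambda/(E),\Lambda)$, which is isomorphic to $(\Lambda/(E))(a)$ for some $a$. The Koszul complex over $\Frac(O)$ shows that $a=c$. This proves (1), and (2) is clear. For (3), note that $\mathbb F_i$ is generated in positive weights for $i\ge1$. So the weight one part of $\mathbb F_{\ge1}$ is a minimal $O$-free resolution of $E$. \owari

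\section{Proof of Theorems \ref{tame} and \ref{general}}

We first compare $T$ with its fiber. The inequality in (1) below was proved by another method in \cite{CCZZ}, for $\K=\CC$ and either $d=2$ or $\A$ essential.

\begin{prop}
Let $\A$ be any arrangement.

(1)\,\, $h(1)\ge\rho$, with equality if and only if $T$ is Cohen-Macaulay.

(2)\,\, If $h(1)=\rho$, then $2h'(1)\ge rh(1)$.

(3)\,\, $ST(\A,\eta)$ is Gorenstein if and only if $h(1)=\rho$ and $2h'(1)=rh(1)$.

(4)\,\, $ST(\A,\eta)$ is Gorenstein if and only if $T$ is Gorenstein.
\label{gram}
\end{prop}

\pf
Lift a homogeneous basis of $ST(\A,\eta)$ to homogeneous elements $b_1,\ldots,b_m\in T$, where $m=h(1)$. They generate $T$ over $P$, and $T$ has rank $\rho$. So $m\ge\rho$, with equality if and only if $T$ is $P$-free. Since $P$ is a graded Noether normalization of $T$, this proves (1).

Let $G:=\det(\tau(b_ib_j))\in P$. It is homogeneous of degree
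$$
\sum_{i=1}^m(2\deg b_i-r)=2h'(1)-rh(1).
$$
The map $\tau$ extends to a nonzero $\Frac(P)$-linear functional on the field $\mathbb L$, so the form $\tau(fg)$ on $\mathbb L$ is non-degenerate. The $b_i$ span $\mathbb L$. Hence $G\neq0$ if and only if $m=\rho$. This gives (2).

By Proposition \ref{trace}, $ST(\A,\eta)$ is Gorenstein if and only if the pairing $\bar\tau(fg)$ is perfect, i.e., $G\notin P_+$. This means that $G$ is nonzero and of degree zero, which is (3).

If either ring in (4) is Gorenstein, then $T$ is $P$-free by (1) and (3). The variables of $P$ then form a $T$-regular sequence, and (4) follows from (\ref{fiber}). \owari

\noindent\textbf{Proof of Theorem \ref{general} (1)}.
A graded Artinian Gorenstein algebra has a palindromic Hilbert series. If $h$ is palindromic, then $2h'(1)=rh(1)$, because $\deg h=r$. So the first statement follows from Proposition \ref{gram} (3). The second follows from Proposition \ref{gram} (4), since the ring $T$ is defined without reference to $d$ or $\eta$. \owari

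The acyclicity argument in the next proof is the one used for the logarithmic ideal in \cite{CDFV}.

\begin{prop}
If $\A$ is tame, then $T$ is Cohen-Macaulay, and the weight $p$ part of $\Tor_i^R(T,\K)$ is $\Tor^S_{i-p}(D^p(\A),\K)$.
\label{CM}
\end{prop}

\pf
Suppose that $\bigoplus_{p>0}H_p(C)\neq0$, and let $\mathfrak q$ be a minimal prime of its support. Then $\mathfrak q\supset I$, so $\mathfrak q$ has height at least $\ell$. By tameness and the Auslander-Buchsbaum formula, $(C_p)_{\mathfrak q}$ has depth at least $p$. This contradicts Lemma \ref{acyc}. Hence $C$ resolves $T$, and there is a spectral sequence
$$
E^1_{p,q}=\Tor_q^R(C_p,\K)=\Tor_q^S(D^p(\A),\K)\Longrightarrow\Tor^R_{p+q}(T,\K).
$$
The term $E^1_{p,q}$ lies in weight $p$. All differentials preserve the weight and change $p$, so they vanish. This proves the formula. By tameness it gives $\pd_RT\le\ell$. As $I$ has height $\ell$, the ring $T$ is Cohen-Macaulay. \owari

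\noindent\textbf{Proof of Theorem \ref{tame}}.
By Propositions \ref{CM} and \ref{gram}, we have $h(1)=\rho$, the stated inequality, and the equivalence of (2) and (5). Theorem \ref{old} gives (1)$\Rightarrow$(3). The implication (3)$\Rightarrow$(4) is clear, and (4)$\Rightarrow$(5) holds because $\deg h=r$.

It remains to prove (2)$\Rightarrow$(1). By Proposition \ref{gram} (4), $T$ is Gorenstein. Apply Lemma \ref{dual} to $O=S_{\mathfrak m}$ and $E=D(\A)_{\mathfrak m}$, where $\mathfrak m=S_+$ and $c=\ell$. By Proposition \ref{CM}, $\beta_{i,p}=0$ whenever $p>i$. Hence
$$
\beta_{2,1}=\beta_{\ell-2,\ell-1}=0.
$$
So the first Betti number of $D(\A)$ vanishes, and $\A$ is free. \owari

Without tameness, $C$ need not be a resolution, and we use sheaf cohomology instead.

\begin{prop}
In the setting of Lemma \ref{dual}, assume that $O$ contains $\mathbb Q$ and that $\dim O=c+1$. Assume also that $E$ is reflexive and not free, but is locally free on the punctured spectrum $U$ of $O$. Then
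$$
3\le\pd_OE\le c-3.
$$
\label{gap}
\end{prop}

\pf
Put $s:=\pd_OE\ge1$. As $E$ is reflexive and not free, $\dim O\ge3$, i.e., $c\ge2$. By Lemma \ref{dual},
$$
\beta_{c-s-1,c-1}=\beta_{s+1,1}\neq0.
$$
If $c-s-1=0$, this forces $c=1$. If $c-s-1=1$, it forces $c=2$ and $s=0$. Both are impossible, so $s\le c-3$. In particular $c\ge4$.

Let $\E$ be the vector bundle on $U$ given by $E$. We claim that
\begin{equation}
H^i(U,\wedge^p\E)=0\qquad\mbox{if }2\le p\le c-2\mbox{ and }|i-p|\le1.
\label{vanish}
\end{equation}
Let $\mathbb G^p$ be the weight $p$ part of $\mathbb F\otimes_\Lambda\Lambda/(z_1,\ldots,z_N)$. It is a complex of free $O$-modules, and $\mathbb G^p_i$ has rank $\beta_{i,p}$. Locally on $U$, the ideal $(E)$ has height $c$ and $c$ generators. So over $U$ the Koszul complex $\wedge^\bullet\E\otimes_O\Lambda$ also resolves $\Lambda/(E)$. Comparing the two resolutions, we see that the only homology sheaf of $\mathbb G^p|_U$ is $\wedge^p\E$, in homological degree $p$. Thus $H^{p+j}(U,\wedge^p\E)$ is the $j$-th hypercohomology of $\mathbb G^p|_U$. Since $H^i(U,\OO_U)=0$ for $i\neq0,c$, it vanishes if $\mathbb G^p_{-j}=\mathbb G^p_{c-j}=0$. For $2\le p\le c-2$, Lemma \ref{dual} shows that $\mathbb G^p_i=0$ unless $2\le i\le c-2$. This proves (\ref{vanish}).

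Suppose now that $s\le2$. We show, by induction on $p=1,\ldots,c-2$, that
\begin{equation}
H^i(U,\wedge^p\E)\neq0\quad\mbox{for some $i$ with }p+2\le i\le c-1.
\label{chain}
\end{equation}
For $p=1$ take $i=c-s$. Indeed $E$ has depth $c+1-s$, so
$$
H^{c-s}(U,\E)=H^{c+1-s}_{\mathfrak n}(E)\neq0.
$$
Assume (\ref{chain}) for some $p\le c-3$. The composite of the natural maps
$$
\wedge^p\E\to\E^\vee\otimes\wedge^{p+1}\E\to\wedge^p\E
$$
is multiplication by $\pm(c-p)$, which is invertible. Hence $H^i(U,\E^\vee\otimes\wedge^{p+1}\E)\neq0$. The dual of a free resolution of $E$ gives an exact sequence
$$
0\to\E^\vee\to\OO_U^{a_0}\to\cdots\to\OO_U^{a_s}\to0.
$$
Tensoring it with $\wedge^{p+1}\E$, we find $H^{i-t}(U,\wedge^{p+1}\E)\neq0$ for some $t$ with $0\le t\le s\le2$. Here $i-t\ge p$, and (\ref{vanish}) excludes the values $p$, $p+1$ and $p+2$. So $i-t\ge p+3$, which completes the induction.

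For $p=c-2$, statement (\ref{chain}) is absurd. Therefore $s\ge3$. \owari

\noindent\textbf{Proof of Theorem \ref{general} (2)}.
If $\A$ is free, apply Theorem \ref{old}. Conversely, assume that $ST(\A,\eta)$ is Gorenstein and that $\A$ is not free. Then $T$ is Gorenstein. Let $\mathfrak p\subset S$ be minimal among the primes at which $D(\A)$ is not free. Put $O:=S_{\mathfrak p}$ and $c:=\dim O-1$.

We have $Q\in\mathfrak p$. So for a general point $v$ of the zero set of $\mathfrak p$, the flat $X$ of Lemma \ref{span} is proper and contains this zero set. In particular $\dim X+1\ge\ell-c$. By that lemma, there are $\ell-c$ forms $F_\theta$ that are part of an $O$-basis of the weight one part of $R\otimes_SO$. Eliminating them, we get
$$
D(\A)_{\mathfrak p}\simeq O^{\ell-c}\oplus E,\qquad T\otimes_SO\simeq O[z_1,\ldots,z_N]/(E),
$$
where $E$ is a module of linear forms of rank $c$. It is reflexive because $D(\A)$ is. By the choice of $\mathfrak p$, it satisfies the other hypotheses of Proposition \ref{gap}. Hence $\pd_SD(\A)\ge3$ and $\ell\ge c+1\ge7$, contrary to the assumption. \owari

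\section{Proof of Theorem \ref{counter}}

We first treat the factor of $Q$ that involves only the $y_i$. Let $S_0:=\K[y_1,\ldots,y_4]$, read indices modulo $4$, and put $s_i:=y_i+y_{i+1}$. Let $\A_0$ be the arrangement in $\K^4$ defined by $Q_0:=\sigma\prod_iy_is_i$. In other coordinates this is the \textbf{bracelet}, a known non-tame arrangement (\cite{W}, Example 5.7). We compute its derivations by hand, so that no machine computation is needed. Put
$$
M:=\{\theta\in D(\A_0)\mid\theta(\sigma)=0\},\qquad l_i:=(-1)^iy_{i+2}.
$$

\begin{lemma}
The module $M$ is generated by four derivations $\theta_1,\ldots,\theta_4$ of degree $3$, with the single defining relation $\sum_il_i\theta_i=0$.
\label{bracelet}
\end{lemma}

\pf
Let $\theta_E:=\sum_jy_j\partial_{y_j}$, and put
$$
\psi:=\sum_j(-1)^jy_j^2\partial_{y_j},\qquad\varepsilon_i:=y_is_{i-1}s_i\partial_{y_i},\qquad\varphi_i:=y_i\psi-2(-1)^i\varepsilon_i.
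$$
These derivations are logarithmic along all the hyperplanes $y_j=0$ and $s_j=0$. With $\delta:=y_1y_3-y_2y_4$ and $\kappa:=\sum_j(-1)^jy_j$, we have
\begin{equation}
s_{i-1}s_i=y_i\sigma+(-1)^i\delta,\qquad\psi(\sigma)=\kappa\sigma+2\delta.
\label{ident}
\end{equation}
Hence $\varphi_i(\sigma)=y_i(\kappa-2(-1)^iy_i)\sigma$. So $\varphi_i\in D(\A_0)$, and
$$
\theta_i:=\varphi_i-\frac{\varphi_i(\sigma)}\sigma\theta_E\in M.
$$

Since $\sum_il_iy_i=-2\delta$, the identities (\ref{ident}) give
\begin{eqnarray*}
\sum_il_i\varphi_i(y_j)&=&-2y_j\bigl((-1)^j\delta(y_j+y_{j+2})+y_jy_{j+2}\sigma\bigr)\\
&=&-2y_j\bigl(y_1y_3(y_2+y_4)+y_2y_4(y_1+y_3)\bigr)
\end{eqnarray*}
for every $j$. Thus $\sum_il_i\theta_i$ is a multiple of $\theta_E$. It kills $\sigma$, so it is zero.

Again by (\ref{ident}), $\sum_i\varphi_i=-\sigma\psi-2\delta\theta_E$. So the span of $\theta_E$ and the $\varphi_i$ contains $\sigma\psi$. As $2\neq0$, it also contains every $\sigma\varepsilon_i$, and therefore it has rank $4$. Hence $M':=\sum_iS_0\theta_i$ has rank $3$. The $l_i$ have no common factor, so $\sum_il_i\theta_i=0$ generates all relations among the $\theta_i$. In particular $M'$ has projective dimension $1$ and depth $3$.

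Let $\Delta_j$ be the determinant of $\theta_E$ and the $\theta_i$ with $i\neq j$. Up to signs, $(\Delta_j)_j$ is a nonzero relation among the $\theta_j$, so $\Delta_j=\pm\Delta l_j$ for a nonzero polynomial $\Delta$. Each $\Delta_j$ has degree $10$ and is divisible by $Q_0$, which has degree $9$. Hence $\Delta$ is a scalar multiple of $Q_0$. By Cramer's rule and Proposition \ref{div}, $l_jM\subset M'$ for all $j$. So $M/M'$ has finite length. Since $M$ is torsion-free and $M'$ has depth at least $2$, we conclude that $M=M'$. \owari

We also need a special case of the theorem of Buchsbaum and Eisenbud.

\begin{theorem}[\cite{BE}, Theorem 2.1]
Let $\Phi$ be a homogeneous alternating $5\times5$ matrix with entries in $S_+$. Suppose that the ideal $J$ of its $4\times4$ Pfaffians has height at least $3$. Then $S/J$ is Gorenstein of codimension $3$, with resolution
$$
0\to S\to S^5\stackrel{\Phi}{\to}S^5\to S,
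$$
in which the outer maps are given by the signed Pfaffians.
\label{BE}
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{counter}}.
Put $k:=\ell-5$, and let
$$
\theta_0:=\sum_jy_j\partial_{y_j}+z\partial_z,\qquad\zeta:=\prod_{j=1}^4(z-c_j\sigma)\,\partial_z.
$$
We claim that
\begin{equation}
D(\A)=S\theta_0\oplus S\zeta\oplus\bigoplus_{i=1}^kSw_i\partial_{w_i}\oplus(M\otimes_{S_0}S).
\label{decomp}
\end{equation}
All summands lie in $D(\A)$, and the sum is direct. Given $\theta\in D(\A)$, subtract multiples of $\theta_0$ and the $w_i\partial_{w_i}$ so that $\theta(\sigma)=\theta(w_i)=0$. Then $\theta(z)$ is divisible by each $z-c_j\sigma$. After subtracting a multiple of $\zeta$, we may also assume $\theta(z)=0$. What remains lies in $M\otimes_{S_0}S$, which proves (\ref{decomp}). By Lemma \ref{bracelet}, $\A$ is not free.

Let $e:=d+2$. By (\ref{decomp}), $\mathfrak a(\A,\eta)=\mathfrak f+\mathfrak g$, where
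$$
\mathfrak f:=(f_1,\ldots,f_4),\qquad\mathfrak g:=(g,g_0,g_1,\ldots,g_k).
$$
Here $f_i:=\theta_i(\eta)$ has degree $e$, and $g:=\zeta(\eta)$ has degree $e+1$. The forms $g_0:=\theta_0(\eta)$ and $g_i:=w_i\partial_{w_i}\eta$ have degree $d$. Since $\mathfrak f+\mathfrak g$ has height $\ell$ and $\mathfrak g$ has $\ell-3$ generators, $\mathfrak f$ has height at least $3$.

We have $\sum_il_if_i=0$, and $l_1,\ldots,l_4$ is a regular sequence. Regard $l=(l_i)$ as an element of $S^4$, and $(f_i)$, with suitable signs, as an element of $\wedge^3S^4$. By the exactness of the Koszul complex, the latter equals $b\wedge l$ for some $b\in\wedge^2S^4$ with coefficients of degree $e-1$. Viewing $b$ as an alternating matrix, put
$$
\Phi:=\begin{pmatrix}b&l\\-l^{\mathsf T}&0\end{pmatrix}.
$$
Up to signs, the $4\times4$ Pfaffians of $\Phi$ are $f_1,\ldots,f_4$ and $\Pf(b)$, the last of degree $2e-2$. So Theorem \ref{BE} applies to $J:=\mathfrak f+(\Pf(b))$. It shows that $S/J$ is Cohen-Macaulay of dimension $\ell-3$, with Hilbert series $q(x)/(1-x)^\ell$, where
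$$
q(x)=1-4x^e-x^{2e-2}+x^{e+1}+4x^{2e-1}-x^{3e-1}.
$$
It also shows that $\mathfrak f:\Pf(b)$ is generated by the entries of the last row of $\Phi$. That is, it equals $\mathfrak y:=(y_1,\ldots,y_4)$. We obtain an exact sequence
$$
0\to(S/\mathfrak y)(2-2e)\to S/\mathfrak f\to S/J\to0.
$$

The $\ell-3$ generators of $\mathfrak g$ form a system of parameters of $S/J$, and hence a regular sequence on it. So the sequence stays exact modulo $\mathfrak g$:
\begin{equation}
0\to\bigl(S/(\mathfrak y+\mathfrak g)\bigr)(2-2e)\to ST(\A,\eta)\to S/(J+\mathfrak g)\to0.
\label{ses}
\end{equation}
The right-hand term has Hilbert series
$$
[d]^{k+1}\,\frac{(1-x^{e+1})\,q(x)}{(1-x)^4}.
$$
Modulo $\mathfrak y$ we have $g\equiv z^4\partial_z\eta\equiv z^3g_0$. Hence $S/(\mathfrak y+\mathfrak g)$ is the quotient of $\K[z,w_1,\ldots,w_k]$ by $k+1$ forms of degree $d$. It is Artinian by (\ref{ses}), so its Hilbert series is $[d]^{k+1}$. Therefore
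$$
h(x)=[d]^{k+1}\cdot\frac{(1-x^{e+1})q(x)+x^{2e-2}(1-x)^4}{(1-x)^4}.
$$
Expanding the first product gives
$$
(1-x^{e+1})q(x)=1-4x^e-4x^{3e}+x^{4e}-x^{2e-2}(1-4x-4x^3+x^4).
$$
So the numerator is
$$
1-4x^e+6x^{2e}-4x^{3e}+x^{4e}=(1-x^e)^4,
$$
and $h(x)=[d]^{\ell-4}[d+2]^4$. \owari

The socle of the left-hand term of (\ref{ses}) lies in degree $r-2d-2$, so this algebra is not Gorenstein. By Theorem \ref{general} (1), it satisfies $h(1)>\rho$.

\section{Questions}

Conjecture \ref{conj} holds for $\ell\le3$ by Theorem \ref{tame}, and fails for $\ell\ge5$ by Theorem \ref{counter}. We have not settled the dimension in between.

\begin{question}
Is there a non-tame arrangement in $\K^4$ for which $h(x)$ is palindromic?
\end{question}

In characteristic zero, Theorem \ref{general} shows that such an arrangement would have $h(1)>\rho$.

We also do not know whether the hypotheses in Theorem \ref{general} (2) can be removed.

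\begin{question}
Is every arrangement with a Gorenstein Solomon-Terao algebra free?
\end{question}

By the results above, a counterexample in characteristic zero must be non-tame and satisfy $\pd_SD(\A)\ge3$. Moreover, $D(\A)$ must be locally free outside a set of codimension at least $7$.

\end{document}
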